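\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{assumption}{A Priori Assumption}
\numberwithin{equation}{section}

\newcommand{\Pb}{\overline{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hd}{\dot H^{1/2}}
\newcommand{\ep}{\epsilon}

\title{A Short Proof of the Modulation Approximation for 2D Water Waves of Infinite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Totz and Wu on two dimensional gravity waves of infinite depth: data within $O(\ep^{3/2})$ of a wave packet of amplitude $\ep$ launch a solution which exists for times of order $\ep^{-2}$ and stays within $O(\ep^{3/2})$ of the packet given by the cubic nonlinear Schr\"odinger equation. We write the equations in terms of two projected derivatives that almost commute, and apply one elementary energy inequality twice. No normal form transformation, no higher order approximate solution and no earlier long time estimate for water waves is used.
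\end{abstract}

\maketitle

\section{Introduction}

An infinitely deep body of water in the plane moves under gravity beneath a region of zero density. We take the water to be inviscid, incompressible and irrotational, ignore surface tension, and normalize the density and the gravitational acceleration to one. If the water fills $\Omega(t)$ and has the free surface $\Sigma(t)$, its velocity $\mathbf v$ and pressure $p$ satisfy
\begin{equation}\label{euler}
\mathbf v_t+\mathbf v\cdot\nabla\mathbf v=-(0,1)-\nabla p,\quad
\operatorname{div}\mathbf v=\operatorname{curl}\mathbf v=0\ \text{ in }\Omega(t),\qquad p=0\ \text{ on }\Sigma(t),
\end{equation}
and $\Sigma(t)$ is carried by the flow. Let $z(\alpha,t)\in\mathbb C$ be the position of the surface particle with label $\alpha\in\mathbb R$. Then \eqref{euler} reduces to
\begin{equation}\label{lag}
z_{tt}+i=i\mathfrak a z_\alpha,\qquad \bar z_t=\cH_z\bar z_t ,
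\end{equation}
where $\mathfrak a$ is real and $\cH_zf(\alpha)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{f(\alpha')z_\alpha(\alpha')}{z(\alpha)-z(\alpha')}\,d\alpha'$; see \cite{Wu97,Wu09}. The relation $f=\cH_zf$ says that $f$ is the trace of a function holomorphic in $\Omega(t)$ and vanishing at infinity \cite[\S2.1]{Wu19}. We call such an $f$ a \emph{holomorphic trace}.

Our subject is the solutions that resemble the wave packet
\begin{equation}\label{packet}
u(\alpha,t)=\ep B\bigl(\ep(\alpha+\omega't),\ep^2t\bigr)e^{i(k\alpha+\omega t)},\qquad \omega(k)=\sqrt k,\quad k>0,
\end{equation}
whose envelope $B(X,T)$ solves the focusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
2iB_T-\omega''B_{XX}+k^2\omega|B|^2B=0 .
\end{equation}
(The reflection $z\mapsto-\bar z(-\alpha,t)$ takes care of the branch $\omega=-\sqrt k$.) This description was derived formally by Zakharov \cite{Z}, and in finite depth by Hasimoto and Ono \cite{HO}. Craig, Sulem and Sulem \cite{CSS} estimated its residual. Totz and Wu \cite{TW} gave the first justification on the time scale $\ep^{-2}$, on which the envelope changes shape. Later work treats three dimensions \cite{T}, finite depth \cite{DSW} and surface tension \cite{D}.

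The theorem of \cite{TW} is phrased in a coordinate introduced by Wu \cite{Wu09}. Let $h(\cdot,t)$ be the image of $z(\cdot,t)$ under a conformal map of $\Omega(t)$ onto the lower half plane whose derivative tends to $1$ at infinity, and put
\begin{equation}\label{kappa}
\kappa=2\Re z-h,\qquad \zeta=z\circ\kappa^{-1}=\alpha+\xi,\qquad v=z_t\circ\kappa^{-1},\qquad w=z_{tt}\circ\kappa^{-1}.
\end{equation}
The labels and the additive constant in $h$ are fixed by $\kappa(\alpha,0)=\alpha$ and $\kappa_t\in L^2$. The theorem says that if $(\xi,v,w)$ starts within $O(\ep^{3/2})$ of $(u,u_t,u_{tt})$, then the solution exists up to time $\mathscr T\ep^{-2}$ for any given $\mathscr T$, and $(\xi_\alpha,v,w)$ stays within $O(\ep^{3/2})$ of $(u_\alpha,u_t,u_{tt})$ in $H^s$. The precise statement is Theorem \ref{main} below. The proof in \cite{TW} expands both the solution and the Hilbert transform of the interface in powers of $\ep$, up to a residual of fourth order, and then estimates the difference of each expansion from the exact object.

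The simplest proof known to us of a result of this kind is due to Ifrim and Tataru \cite{IT}. They construct an approximate solution by inverting a cubic normal form. They control the error with two theorems of Hunter, Ifrim and Tataru \cite{HIT}, the cubic energy estimates for the full and for the linearized equations. They need less smoothness of $B$ than \cite{TW}. On the other hand they measure the position in $L^2$ rather than in $\Hd$, and their theorem on perturbed data loses a small power of $\ep$.

Here we prove the theorem of \cite{TW} in full, together with every long time estimate that it needs. Take $k=1$. We work in the Riemann mapping variable $x$, with the projection $P$ onto negative frequencies, and make three observations.
\begin{enumerate}
\item In terms of a projected material derivative $\cD$ and a projected, weighted space derivative $\cL$, the equations read $\cD W=-F$, $\cD F=i\cL W+N$. The term $N$ is cubic and loses no derivatives. The commutator $[\cD,\cL]$ has quadratic coefficients, and on a wave packet their leading parts cancel.
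\item The packet needs no correction terms. Written in the coordinate $\kappa$ and projected, it already solves this system with an error $O(\ep^{7/2})$ in $L^2$.
\item The packet has to be subtracted only at the lowest level of regularity. The operator $\cL+i$ annihilates it to leading order, so derivatives of the error are controlled by applying $(\cL+i)\cL^{j-1}$ to the exact solution.
\end{enumerate}

Several ingredients come from earlier work. The equations in the Riemann mapping variable are those of \cite{Wu97}, and projected forms of them appear in \cite{HIT}. Wu \cite[\S2]{Wu20} iterated the projected material derivative, and observed that commuting it with the projection of $|Z_x|^{-2}\partial_x$ produces only cubic terms. That is the closest precursor of (1); we put the full Taylor coefficient into $\cL$, which is what prevents a loss of derivatives. Our energy is a first order form of the one in \cite[Lemma 4.1]{Wu09}. The principle that an equation without quadratic terms yields to Gronwall's inequality is that of Kirrmann, Schneider and Mielke \cite{KSM}. Apart from classical facts of analysis, we quote only local existence for water waves, global existence for NLS, and the regularity of flows of Sobolev vector fields.

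\section{Derivation of the Projected Equations}

The substitution $z\mapsto kz(\alpha/k,t/\omega)$, $B\mapsto kB(X/k,T/\omega)$ reduces \eqref{lag}--\eqref{kappa} to the case $k=\omega=1$, and changes norms by factors depending on $k$. We therefore take $k=1$. We fix $s\ge6$ and a real number $n$ with $s+\frac12\le n\le s+1$. A reader interested only in integer $s$ may take $n=s+1$ throughout.

We write $\partial=\partial_x$ and $\|f\|_\sigma=\|f\|_{H^\sigma}$. The space $\Hd$ consists of the functions for which $\|f\|_{\Hd}=\||D|^{1/2}f\|_0$ is finite. Let $P$ be the projection onto negative frequencies and $\Pb=I-P$. We call $f$ \emph{holomorphic} if its spectrum lies in $(-\infty,0]$, and \emph{antiholomorphic} if $\bar f$ is holomorphic. Both classes are closed under products. Also $\overline{Pf}=\Pb\bar f$, so a real $f\in L^2$ equals $2\Re Pf$.

Let $Z(x,t)=x+W(x,t)$ be the boundary value of the conformal map from the lower half plane onto $\Omega(t)$, so that $z=Z\circ h$. Let $V=\bar z_t\circ h^{-1}$ and $\rho=1/Z_x=1+Y$. In these variables \eqref{lag} becomes (see \cite{Wu97} or \cite[\S2.2]{Wu19})
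\begin{equation}\label{ww}
D_tZ=\bar V,\qquad D_tV=i-i(1+a)\rho,\qquad V,\ Y\ \text{holomorphic},
\end{equation}
where
\begin{equation}\label{coef}
D_t=\partial_t+b\partial,\qquad b=2\Re F,\qquad F=P(V\bar\rho),\qquad a=2\Im P(V\bar V_x).
\end{equation}
We consider solutions with $V\in C^l_tH^{n-l}$ and $Y,W_x\in C^l_tH^{n-1/2-l}$ for $l=0,1$, and with $W(0)\in\Hd$ holomorphic. Since $\Pb b=\Pb(\bar V\rho)$, the function $W_t=Z_x(\bar V\rho-b)\in H^{n-1/2}$ is holomorphic. So $W(t)$ remains a holomorphic element of $\Hd$. Put
\[
\cA=(1+a)|\rho|^2,\qquad \chi=x+2\Re W .
\]
Then $\kappa=\chi\circ h$, so $\chi$ leads from the Riemann mapping variable to the coordinate of \eqref{kappa}.

\begin{proposition}
We have
\begin{gather}
\beta:=D_t\chi=2\Re V-b=-2\Re P(V\bar Y),\qquad \cA\chi_x=(1+a)(1-|Y|^2),\label{chi}\\
D_t\rho=\rho(b_x-\rho\bar V_x),\qquad D_t\cA=(b_x+q)\cA,\label{rho}
\end{gather}
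where
\begin{equation}\label{q}
q=\frac{D_ta}{1+a}+2\Re P(V\bar Y_x-Y\bar V_x).
\end{equation}
\end{proposition}

\begin{proof}
The identities \eqref{chi} follow from $D_tW=\bar V-b$, $F=V+P(V\bar Y)$ and $\chi_x=1/\rho+1/\bar\rho-1$. Differentiating $D_tZ=\bar V$ in $x$ gives the formula for $D_t\rho$. It implies $D_t|\rho|^2=(b_x+m)|\rho|^2$ with
\[
m=b_x-2\Re(\rho\bar V_x)=-\beta_x-2\Re(Y\bar V_x).
\]
This function is real, and $Pm=\partial P(V\bar Y)-P(Y\bar V_x+\bar YV_x)=P(V\bar Y_x-Y\bar V_x)$.
\end{proof}

For holomorphic $f$ we define the projected derivatives
\[
\cD f=PD_tf=f_t+P(bf_x),\qquad \cL f=P(\cA f_x).
\]
For a function $f$ that need not be holomorphic,
\begin{equation}\label{DP}
\cD Pf=PD_tf-P(b\,\partial\Pb f).
\end{equation}

\begin{proposition}\label{system}
The pair $(W,F)$ satisfies
\begin{equation}\label{sys}
\cD W+F=0,\qquad \cD F-i\cL W=N:=P(V\Gamma)-P\bigl(b\,\partial\Pb(V\bar Y)\bigr),
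\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma=-\bar\rho(\beta_x+\bar YV_x),\qquad P\Gamma=P(b\bar Y_x).
\end{equation}
Moreover, with $e=\cA-1-b$, we have for holomorphic $f$
\begin{equation}\label{comm}
[\cD,\cL]f=P(q\cA f_x)-P\bigl(b\,\partial\Pb(ef_x)\bigr)+P\bigl(e\,\partial\Pb(bf_x)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Projecting $D_tW=\bar V-b$ gives $\cD W=-F$. Next, $\cA W_x=(1+a)\bar\rho-\cA$, so by \eqref{ww}
\[
D_t(V\bar\rho)=i\bar\rho-i\cA+VD_t\bar\rho=i\cA W_x-ia\bar\rho+VD_t\bar\rho .
\]
Since $\bar\rho$ is antiholomorphic and $iPa=P(V\bar V_x)$, we have $P(ia\bar\rho)=P(\bar\rho V\bar V_x)$. Now \eqref{DP} gives \eqref{sys} with $\Gamma=D_t\bar\rho-\bar\rho\bar V_x$. The first formula in \eqref{Gamma} follows from \eqref{chi} and \eqref{rho}. The second holds because $\bar\rho_t$ and $\bar\rho\bar V_x$ are antiholomorphic.

By \eqref{rho}, $[D_t,\cA\partial]=q\cA\partial$. Using \eqref{DP} and $\cD f=D_tf-\Pb(bf_x)$, we get
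\[
[\cD,\cL]f=P(q\cA f_x)-P\bigl(b\,\partial\Pb(\cA f_x)\bigr)+P\bigl(\cA\,\partial\Pb(bf_x)\bigr).
\]
Insert $\cA=1+b+e$ in the last two terms. The constant $1$ contributes nothing, and the two terms quadratic in $b$ cancel.
\end{proof}

\section{The Wave Packet Calculation}

Fix $\mathscr T>0$ and $B_0\in H^{s+7}$. Equation \eqref{nls} has a unique global solution $B\in C([0,\infty);H^{s+7})$ with $B(0)=B_0$, and its norm on $[0,\mathscr T]$ is bounded in terms of $\mathscr T$ and $\|B_0\|_{s+7}$; see \cite{C}. From now on $0\le t\le\mathscr T\ep^{-2}$ and $\ep$ is small. Implicit constants depend only on $s$, $\mathscr T$ and $\|B_0\|_{s+7}$. The symbol $O_\sigma(c)$ denotes a function whose $H^\sigma$ norm is $\lesssim c$.

A packet has size $\ep^{1/2}$ in $H^\sigma$, but as a multiplier it has size $\ep$. To record this we use the weaker norm
\[
|f|_\sigma=\inf\bigl\{\|\langle\eta\rangle^\sigma\hat f_1\|_{L^1}+\|f_2\|_\sigma:\ f=f_1+f_2\bigr\},\qquad \langle\eta\rangle=(1+\eta^2)^{1/2}.
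\]
The projection $P$ is bounded for this norm, and $\|f\|_{L^\infty}\lesssim|f|_1$. By Lemma \ref{prod}, a product is bounded in $H^\sigma$ by measuring any one factor in $\|\cdot\|_\sigma$ and the others in $|\cdot|_\sigma$, when $\sigma\ge1$. The same holds for $P(f_1\Pb f_2)$, and there $f_2$ need only be measured with index $1$.

\subsection{Packets in the Riemann Mapping Variable}

A \emph{packet} is a function $\varphi=\ep\,\Theta(\ep(\alpha+t/2),\ep^2t)\,e^{-i(\alpha+t)}$ whose envelope is bounded in $H^{n+1}$, uniformly in $\ep$ and $t$. Thus $\varphi=O_{n+1}(\ep^{1/2})$ and $\varphi_\alpha+i\varphi=O_n(\ep^{3/2})$. The function
\[
g=-\bar u
\]
is a packet. By \eqref{nls}, each of its derivatives in $(\alpha,t)$ of order $j\le2$ equals $(-i)^jg$ plus $\ep$ times a packet. Also $u_{tt}-iu_\alpha+|u|^2u=\ep^4(B_{XT}+\ep B_{TT})e^{i(\alpha+t)}$, because \eqref{nls} now reads $2iB_T+\frac14B_{XX}+|B|^2B=0$. Hence
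\begin{equation}\label{gres}
g_{tt}+ig_\alpha+|g|^2g=O_0(\ep^{7/2}).
\end{equation}
Let $\Pi$ be the projection onto the frequencies $|\eta+1|\le\frac14$.

\begin{lemma}\label{pack}
Suppose $\|\chi_x-1\|_{n-1}\lesssim\ep^{1/2}$. If $\varphi$ is a packet, then $f=\varphi\circ\chi$ satisfies
\[
\|f\|_n\lesssim\ep^{1/2},\qquad |f|_n\lesssim\ep,\qquad \|(\partial+i)f\|_{n-1}+\|f-\Pi f\|_n+\|\Pb f\|_n\lesssim\ep^{3/2}.
\]
\end{lemma}

\begin{proof}
For any $f$ we have $\|\Pb f\|_n\le\|f-\Pi f\|_n\lesssim\|(\partial+i)f\|_{n-1}$. The Cauchy--Schwarz inequality with the weight $\ep+|\eta+1|$ gives
\[
|\Pi f|_n\lesssim\ep^{1/2}\|f\|_0+\ep^{-1/2}\|(\partial+i)f\|_0 .
\]
In particular $|\varphi|_n\lesssim\ep$, and it suffices to bound $\|f\|_n$ and $\|(\partial+i)f\|_{n-1}$. The first bound is Lemma \ref{comp}. For the second, write
\begin{equation}\label{dU}
(\partial+i)f=(\chi_x-1)\,\varphi_\alpha\circ\chi+(\varphi_\alpha+i\varphi)\circ\chi .
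\end{equation}
By Lemmas \ref{prod} and \ref{comp}, both terms are compositions with $\chi$ of functions that are $O_{n-1}(\ep^{3/2})$.
\end{proof}

We compare the solution with $U=g\circ\chi$. Define
\[
\delta=\|W-U\|_{\Hd}+\|V-iU\|_n+\|Y-iU\|_{n-1/2},\qquad \mu=\delta+\ep^{3/2},\qquad \Psi=\Pi U .
\]
For the rest of this section and in the next we make the following hypothesis.

\begin{assumption}
On an interval $[0,T_0]\subset[0,\mathscr T\ep^{-2}]$,
\begin{equation}\label{apriori}
\|W_x\|_{n-1}\le\tfrac14\qquad\text{and}\qquad\delta\le\ep .
\end{equation}
\end{assumption}

Then $U=O_n(\ep^{1/2})$ by Lemma \ref{comp}. Hence $Y$ and $W_x=-Y/(1+Y)$ are $O_{n-1/2}(\ep^{1/2})$, and Lemma \ref{pack} applies. It gives $U=\Psi+O_n(\ep^{3/2})$ and, for each fixed $\sigma$,
\[
\|\Psi\|_\sigma\lesssim\ep^{1/2},\qquad|\Psi|_\sigma\lesssim\ep,\qquad\Psi_x=-i\Psi+O_\sigma(\ep^{3/2}).
\]
Consequently $\partial|\Psi|^2=O_\sigma(\ep^{5/2})$ and $(\partial+i)(|\Psi|^2\Psi)=O_\sigma(\ep^{7/2})$. By the choice of $\Pi$, the functions $\Psi$, $\Psi^2$ and $|\Psi|^2\Psi$ are holomorphic.

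Since $\mu\le2\ep$, we have $|V|_n+|Y|_{n-1/2}\lesssim\ep$. So quadratic expressions in $V$ and $Y$ are $O(\ep^{3/2})$; in particular $F-V$, $a$ and $\beta$ are $O_n(\ep^{3/2})$. From \eqref{ww} and \eqref{rho} we now read off
\begin{equation}\label{linear}
\begin{aligned}
V,\ F&=i\Psi+O_n(\mu), & Y,\ -W_x&=i\Psi+O_{n-1/2}(\mu),\\
b&=i\Psi-i\bar\Psi+O_n(\mu), & \cA-1&=i\Psi-i\bar\Psi+O_{n-1/2}(\mu),\\
V_t,\ Y_t&=\Psi+O_2(\mu), & D_tV&=\Psi+O_{n-1/2}(\mu).
\end{aligned}
\end{equation}

\subsection{The Coefficients and the Cubic Term}

Consider an expression of degree $d$ in the functions \eqref{linear}, their derivatives and their conjugates, formed in the ways allowed by Lemma \ref{prod}. It has size $\ep^{d-1/2}$ in the relevant Sobolev norm. We may replace each factor by its leading term, and $\Psi_x$ by $-i\Psi$, at a cost $O(\ep^{d-1}\mu)$: measure the difference in a Sobolev norm and the other factors in $|\cdot|_\sigma$. This rule reduces the next proposition to algebra.

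\begin{proposition}\label{coefs}
Under \eqref{apriori},
\begin{gather}
a=|\Psi|^2+O_n(\ep\mu),\qquad \beta=-|\Psi|^2+O_n(\ep\mu),\qquad D_t\beta=O_0(\ep\mu),\label{ab}\\
e=O_{n-1/2}(\mu),\qquad q=O_{n-1/2}(\ep\mu),\label{eq}\\
N=-|\Psi|^2\Psi+O_n(\ep^2\mu).\label{N}
\end{gather}
\end{proposition}

\begin{proof}
The rule replaces $V\bar V_x$ by $i|\Psi|^2$, $V\bar Y$ by $|\Psi|^2$, and $V_t\bar Y+V\bar Y_t$ by $0$. Since $2\Re P|\Psi|^2=|\Psi|^2$ and $b\beta_x$ is cubic, this proves \eqref{ab}. The bound for $e$ is contained in \eqref{linear}.

In \eqref{q}, both $V\bar Y_x$ and $Y\bar V_x$ are replaced by $i|\Psi|^2$, so they cancel. To treat $D_ta$, use $V_t=D_tV-bV_x$ to write
\[
D_tP(V\bar V_x)=P(D_tV\,\bar V_x)+P(V\bar V_{tx})+[b,P]|V_x|^2+bP(V\bar V_{xx}).
\]
The first two terms are $P|\Psi|^2$ and $-P|\Psi|^2$, up to $O_{n-1/2}(\ep\mu)$. The last two are cubic, and they are $O_n(\ep^{5/2})$ because $[b,P]f=\Pb(bPf)-P(b\Pb f)$. This proves \eqref{eq}.

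Finally, $\partial(V\bar Y)$ and $\beta_x$ are $O_1(\ep\mu)$, since $\partial|\Psi|^2$ is. So the second term of $N$ is $O_n(\ep^2\mu)$. The two formulas in \eqref{Gamma} show that $R=\Gamma-i|\Psi|^2$ satisfies $R=O_1(\ep\mu)$ and $PR=O_n(\ep\mu)$. Hence $P(VR)=P(VPR)+P(V\Pb R)=O_n(\ep^2\mu)$. What remains is $P(iV|\Psi|^2)=-|\Psi|^2\Psi+O_n(\ep^2\mu)$.
\end{proof}

\subsection{The Equation for the Remainder}

The next proposition is where NLS is used.

\begin{proposition}\label{low}
Under \eqref{apriori}, the pair $(\theta_0,f_0)=(W-PU,\ F+PD_tU)$ satisfies
\begin{equation}\label{rem}
\cD\theta_0+f_0=O_{1/2}(\ep^2\mu),\qquad \cD f_0-i\cL\theta_0=O_0(\ep^2\mu).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sys} and \eqref{DP},
\begin{align*}
\cD\theta_0+f_0&=P(b\,\partial\Pb U),\\
\cD f_0-i\cL\theta_0&=N+P(D_t^2+i\cA\partial)U-P(b\,\partial\Pb D_tU)-iP\bigl((\cA-1)\,\partial\Pb U\bigr).
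\end{align*}
In view of \eqref{N} and Lemma \ref{prod}, it suffices to prove
\begin{equation}\label{two}
(D_t^2+i\cA\partial)U=|\Psi|^2\Psi+O_0(\ep^2\mu),\qquad \partial\Pb U,\ \partial\Pb D_tU=O_0(\ep\mu).
\end{equation}

By the chain rule,
\[
(D_t^2+i\cA\partial)U=(g_{tt}+ig_\alpha)\circ\chi+2\beta\,g_{t\alpha}\circ\chi+\beta^2g_{\alpha\alpha}\circ\chi+\bigl(D_t\beta+i(\cA\chi_x-1)\bigr)g_\alpha\circ\chi .
\]
We compute modulo $O_0(\ep^2\mu)$. The first term is $-|\Psi|^2\Psi$ by \eqref{gres}. The second is $2|\Psi|^2\Psi$ by \eqref{ab}, since $g_{t\alpha}\circ\chi=-\Psi+O_n(\ep^{3/2})$. The third is of degree five. The fourth is negligible by \eqref{ab}, since $\cA\chi_x=(1+a)(1-|Y|^2)=1+O_0(\ep\mu)$. This proves the first claim.

For the second, apply \eqref{dU} to $g$. We have $\chi_x-1=-i\Psi+i\bar\Psi+O_1(\mu)$ and $g_\alpha\circ\chi=-i\Psi+O_1(\ep^{3/2})$. Hence, for some packet $\varphi$,
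\[
(\partial+i)U=|\Psi|^2-\Psi^2+\ep\,\varphi\circ\chi+O_0(\ep\mu).
\]
Apply the multiplier $\partial(\partial+i)^{-1}\Pb$, which is bounded on $L^2$. It annihilates $\Psi^2$. It sends $|\Psi|^2$ to $O_0(\ep^{5/2})$ because of the factor $\partial$, and it does the same to $\ep\,\varphi\circ\chi$ by Lemma \ref{pack}. Thus $\partial\Pb U=O_0(\ep\mu)$. Finally, for another packet $\varphi$,
\begin{equation}\label{DtU}
D_tU=g_t\circ\chi+\beta\,g_\alpha\circ\chi=-iU+\ep\,\varphi\circ\chi+O_1(\ep^{5/2}),
\end{equation}
and the bound for $\partial\Pb D_tU$ follows.
\end{proof}

\section{Energy Estimates for the Remainder}

In this section $2n$ is an integer. The interval $[s+\frac12,s+1]$ always contains such an $n$.

\subsection{The Basic Energy Inequality}

For holomorphic $\theta\in\Hd$ and $f\in L^2$, let
\[
E(\theta,f)=\|\theta\|_{\Hd}^2+\int\frac{|f|^2}{\cA}\,dx .
\]
By \eqref{linear}, $\cA=1+O(\ep)$ uniformly in $x$.

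\begin{lemma}\label{energy}
Assume \eqref{apriori}. Let $(\theta,f)\in C([0,T_0];\Hd\times L^2)$ be holomorphic and satisfy $\cD\theta+f=r_1$ and $\cD f-i\cL\theta=r_2$, with $(r_1,r_2)$ bounded in $H^{1/2}\times L^2$. Then $E=E(\theta,f)$ obeys, in the integrated sense,
\[
\frac{dE}{dt}\lesssim\ep^2E+E^{1/2}\bigl(\|r_1\|_{1/2}+\|r_2\|_0\bigr).
\]
\end{lemma}

\begin{proof}
Suppose first that $\theta$ and $f$ have bounded spectrum. On holomorphic functions $|D|=i\partial$. Since $b$ is real, $\Re\int ib|\theta_x|^2dx=0$, and so
\[
\frac d{dt}\|\theta\|_{\Hd}^2=2\Re\int i\theta_x\bar\theta_t\,dx=2\Re\int i\theta_x(\bar r_1-\bar f)\,dx .
\]
Next, $D_tf=i\cA\theta_x+r_2+G$, where $G=\Pb\bigl(bf_x-i(\cA-1)\theta_x\bigr)$. By \eqref{rho},
\[
\frac d{dt}\int\frac{|f|^2}{\cA}\,dx=2\Re\int\Bigl(i\theta_x+\frac{r_2+G}{\cA}\Bigr)\bar f\,dx-\int\frac{q|f|^2}{\cA}\,dx .
\]
The terms $i\theta_x\bar f$ cancel in the sum, and $\|q\|_{L^\infty}\lesssim\ep^2$ by \eqref{eq}. Lemma \ref{prod} with $(\sigma,\sigma_1,\sigma_2)=(0,2,-1)$ gives $\|G\|_0\lesssim\ep E^{1/2}$. Since $G$ is orthogonal to $f$,
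\[
\Bigl|\int\frac{G\bar f}{\cA}\,dx\Bigr|=\Bigl|\int\Bigl(\frac1{\cA}-1\Bigr)G\bar f\,dx\Bigr|\lesssim\ep^2E .
\]

In general, apply this to $(J\theta,Jf)$, where $J$ is a smooth cutoff to frequencies below $\nu$. The new right hand sides are $Jr_1+P[b,J]\theta_x$ and $Jr_2+P[b,J]f_x-iP[\cA,J]\theta_x$. By Friedrichs' commutator lemma they are bounded in $H^{1/2}$ and $L^2$ respectively, and converge there to $r_1$ and $r_2$ as $\nu\to\infty$.
\end{proof}

\subsection{The Higher Derivatives}

For integers $j\ge2$ put
\[
\Lambda_j=(\cL+i)\cL^{j-1},\qquad \ell_j=(\partial+i)\partial^{j-1}.
\]

\begin{lemma}\label{Lambda}
Assume \eqref{apriori}. If $f$ is holomorphic, $\sigma\ge0$ and $\tau=\sigma+j-1\le n-\frac12$, then
\[
\|\Lambda_jf\|_\sigma\lesssim\|f_x\|_\tau,\qquad
\|(\Lambda_j-\ell_j)f\|_\sigma\lesssim\ep^{1/2}|f_x|_\tau,\qquad
\|[\cD,\Lambda_j]f\|_\sigma\lesssim\ep\mu\,|f_x|_\tau .
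\]
\end{lemma}

\begin{proof}
Let $0\le\sigma'\le n-\frac12$. By Lemma \ref{prod} and \eqref{linear},
\[
\|\cL f\|_{\sigma'}\lesssim\|f_x\|_{\sigma'},\qquad|\cL f|_{\sigma'}\lesssim|f_x|_{\sigma'},\qquad\|(\cL-\partial)f\|_{\sigma'}\lesssim\ep^{1/2}|f_x|_{\sigma'} .
\]
Each term of \eqref{comm} contains $q$, or else both $b$ and $e$. Measuring $q$ and $e$ in Sobolev norms, we get from \eqref{eq}
\[
\|[\cD,\cL]f\|_{\sigma'}\lesssim\bigl(\|q\|_{n-1/2}+|b|_n\|e\|_{n-1/2}\bigr)|f_x|_{\sigma'}\lesssim\ep\mu\,|f_x|_{\sigma'} .
\]
Now $\Lambda_j-\ell_j$ and $[\cD,\Lambda_j]$ are sums over $0\le l<j$ of terms of the following form: $\cL^l$ is applied first, then $\cL-\partial$ or $[\cD,\cL]$, and then $j-1-l$ first order factors. Use the bounds above with $\sigma'=\tau-l$ for the middle factor.
\end{proof}

Define
\[
(\theta_1,f_1)=\begin{cases}(\Lambda_nW,\ \Lambda_nF)&\text{if $n$ is an integer},\\ (\Lambda_{n-1/2}F,\ -i\Lambda_{n+1/2}W)&\text{otherwise}.\end{cases}
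\]
In both cases $\Lambda_jF$ is to be measured in $H^{n-j}$ and $\Lambda_jW$ in $H^{n+1/2-j}$. These are the spaces to which Lemma \ref{Lambda} applies, since $|F_x|_{n-1}+|W_x|_{n-1/2}\lesssim\ep$.

\begin{proposition}\label{high}
Under \eqref{apriori}, the pair $(\theta_1,f_1)$ also satisfies \eqref{rem}.
\end{proposition}

\begin{proof}
The operator $\Lambda_j$ commutes with $\cL$, and $\cL\Lambda_j=\Lambda_{j+1}$. So \eqref{sys} gives, in the sense of distributions,
\[
\cD\Lambda_jW+\Lambda_jF=[\cD,\Lambda_j]W,\qquad \cD\Lambda_jF-i\Lambda_{j+1}W=[\cD,\Lambda_j]F+\Lambda_jN .
\]
In either case of the definition, these are the two equations required. By Lemma \ref{Lambda} the commutators are $O_{n+1/2-j}(\ep^2\mu)$ and $O_{n-j}(\ep^2\mu)$ respectively. By the same lemma and \eqref{N},
\[
\Lambda_jN=-\ell_j(|\Psi|^2\Psi)+O_{n-j}(\ep^2\mu).
\]
Finally $\ell_j(|\Psi|^2\Psi)=O_{n-j}(\ep^{7/2})$, because $\ell_j$ contains the factor $\partial+i$.
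\end{proof}

\subsection{The A Priori Bound}

\begin{proposition}\label{bound}
Under \eqref{apriori}, we have $\delta(t)\lesssim\delta(0)+\ep^{3/2}$ on $[0,T_0]$, with a constant independent of $T_0$.
\end{proposition}

\begin{proof}
Let $\cE=E(\theta_0,f_0)+E(\theta_1,f_1)$. We first show that $\cE^{1/2}+\ep^{3/2}$ is comparable to $\mu$. Put $\tilde V=V-i\Psi$ and $\tilde Y=Y-i\Psi$. Recall that $F-V$, $W_x+Y$, $U-\Psi$ and $(\partial+i)\Psi$ all have size $\ep^{3/2}$. By \eqref{DtU} and Lemmas \ref{pack} and \ref{Lambda},
\begin{gather*}
\theta_0=W-U+O_1(\ep^{3/2}),\qquad \partial\theta_0=-\tilde Y+O_0(\ep^{3/2}),\qquad f_0=\tilde V+O_0(\ep^{3/2}),\\
\Lambda_jF=\ell_j\tilde V+O_{n-j}(\ep^{3/2}),\qquad \Lambda_jW=-\ell_{j-1}\tilde Y+O_{n+1/2-j}(\ep^{3/2}).
\end{gather*}
So, up to an additive $O(\ep^{3/2})$, the quantity $\cE^{1/2}$ is comparable to
\[
\|W-U\|_{\Hd}+\|\tilde V\|_0+\|\tilde Y\|_{-1/2}+\bigl\||D|^{n-1}(\partial+i)\tilde V\bigr\|_0+\bigl\||D|^{n-3/2}(\partial+i)\tilde Y\bigr\|_0 .
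\]
The symbol of $\partial+i$ is elliptic at high frequencies. Hence this sum is comparable to $\|W-U\|_{\Hd}+\|\tilde V\|_n+\|\tilde Y\|_{n-1/2}$, which is $\delta+O(\ep^{3/2})$.

Lemma \ref{energy} and Propositions \ref{low} and \ref{high} now give
\[
\frac{d\cE}{dt}\lesssim\ep^2\cE+\ep^2\mu\,\cE^{1/2}\lesssim\ep^2(\cE+\ep^3).
\]
Since $\ep^2t\le\mathscr T$, Gronwall's inequality yields $\cE(t)\lesssim\cE(0)+\ep^3$.
\end{proof}

\section{Long Time Existence Near a Wave Packet}

It remains to translate between $(W,V)$ and the variables \eqref{kappa}, and to continue the local solution.

\subsection{The Initial Data}

As in \cite{TW}, let $\mathscr A^s$ be the set of triples $(\xi,v,w)$ with $(|D|^{1/2}\xi,v,w)\in H^{s+1/2}\times H^{s+1}\times H^{s+1/2}$ that satisfy the following conditions, in which $\zeta=\alpha+\xi$. The functions $\bar\xi$ and $\bar v$ are holomorphic traces on the curve $\zeta$, and $w=i\cA_0\zeta_\alpha-i$ for a real function $\cA_0$ with
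\begin{equation}\label{A0}
(I-\cH_\zeta)(\cA_0-1)=i[w,\cH_\zeta]\frac{\bar\xi_\alpha}{\zeta_\alpha}+i[v,\cH_\zeta]\frac{\bar v_\alpha}{\zeta_\alpha}.
\end{equation}
Since $\xi$ need not be in $L^2$, the condition on $\bar\xi$ is understood modulo constants. It means that $\gamma=\bar\xi_\alpha/\zeta_\alpha$ is a holomorphic trace.

A \emph{state} is a holomorphic pair $(W,V)$ with $W\in\Hd$, $W_x\in H^{s+1/2}$, $V\in H^{s+1}$ and $\|W_x\|_{L^\infty}\le\frac14$. Its \emph{triple} is defined by
\begin{equation}\label{triple}
\bar\xi\circ\chi=-W,\qquad \bar v\circ\chi=V,\qquad \bar w\circ\chi=i-i(1+a)\rho .
\end{equation}
Note that $\zeta\circ\chi=Z$, $\gamma\circ\chi=Y$ and $\chi^{-1}=\alpha+2\Re\xi$.

\begin{lemma}\label{corr}
The triple of a state belongs to $\mathscr A^s$. Conversely, every element of $\mathscr A^s$ with $\|\xi_\alpha\|_s+\|v\|_{s+1}$ sufficiently small is the triple of a state.
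\end{lemma}

\begin{proof}
For a state, $Z$ extends to a bi-Lipschitz conformal map of the lower half plane, since $|Z_x-1|\le\frac14$. So a function $f\in H^1$ is a holomorphic trace on $\zeta$ exactly when $f\circ\chi$ is holomorphic. This applies to $\gamma$ and $\bar v$.

Conversely, take $(\xi,v,w)\in\mathscr A^s$ small. The holomorphic extension of $\gamma$ below the curve is uniformly small, and it has a primitive $S$ with trace $\bar\xi$. The map $\mathrm{id}+S$ is a small Lipschitz perturbation of the identity and sends $\zeta(\alpha)$ to the real number $\alpha+2\Re\xi(\alpha)$. So it is a conformal map onto the lower half plane. Let $Z=x+W$ be its inverse. Then $W=-\bar\xi\circ\chi$ with $\chi=x+2\Re W=(\alpha+2\Re\xi)^{-1}$, and both $W$ and $V:=\bar v\circ\chi$ are holomorphic.

In both directions it remains to compare the conditions on $w$. For a holomorphic trace $f$ we have $[f_1,\cH_\zeta]f=(I-\cH_\zeta)(f_1f)$. Also $\cA_0-1-iw\gamma=i\bar w-\gamma$ when $w=i\cA_0\zeta_\alpha-i$. So \eqref{A0} says that $\bar w-v\bar v_\alpha/\zeta_\alpha$ is a holomorphic trace. The reality of $\cA_0$ says that $\bar w\circ\chi=i-i(1+\tilde a)\rho$ with $\tilde a\in L^2$ real. Composing with $\chi$ and dividing by $\rho$, we find that \eqref{A0} holds if and only if $i\tilde a+\bar VV_x$ is holomorphic. This means $P\tilde a=-iP(V\bar V_x)$, that is, $\tilde a=a$.

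The regularity statements follow from Lemma \ref{comp}. For the converse we use that $a\in H^{s+1}$ is small, so that $\rho=(1+i\bar w\circ\chi)/(1+a)$ lies in $1+H^{s+1/2}$.
\end{proof}

For a state and a time $t$, define
\[
\Delta=\|\xi-u\|_{\Hd}+\|\xi_\alpha-u_\alpha\|_{n-1}+\|v-u_t\|_n+\|w-u_{tt}\|_{n-1/2}.
\]

\begin{lemma}\label{dict}
Suppose that a state satisfies \eqref{apriori} or $\Delta\le\ep$. Then $\|W_x\|_{n-1/2}\lesssim\ep^{1/2}$, and
\[
\delta\lesssim\Delta+\ep^{3/2},\qquad \Delta+\|\xi_\alpha-u_\alpha\|_{n-1/2}\lesssim\delta+\ep^{3/2}.
\]
\end{lemma}

\begin{proof}
In both cases $\|\chi_x-1\|_{n-1}\lesssim\ep^{1/2}$; in the second this follows from $\chi^{-1}=\alpha+2\Re\xi$ and Lemma \ref{comp}. So Lemma \ref{pack} applies, and composition with $\chi$ preserves our norms up to constants. By \eqref{triple},
\[
(\bar\xi-\bar u)\circ\chi=U-W,\qquad(\bar v-\bar u_t)\circ\chi=V-iU+O_n(\ep^{3/2}).
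\]
In both cases, then, $V=iU+O_n(\ep)$, and so $a=O_n(\ep^{3/2})$. Therefore
\[
(\bar w-\bar u_{tt})\circ\chi=-i(1+a)(Y-iU)+O_{n-1/2}(\ep^{3/2}).
\]
In both cases this gives $Y=iU+O_{n-1/2}(\ep)$, and with it the bound for $W_x$. Finally $\bar\xi_\alpha\circ\chi=-W_x/\chi_x$ equals $Y$ up to quadratic terms, so
\[
(\bar\xi_\alpha-\bar u_\alpha)\circ\chi=Y-iU+O_{n-1/2}(\ep^{3/2}).
\]
These four identities give both inequalities.
\end{proof}

\subsection{Existence and Approximation}

We use Wu's local theory \cite[Theorem 5.11 and \S6]{Wu97}, in the form given in \cite[Theorem 2.3]{Wu19}. For uniqueness in Lagrangian coordinates see also \cite{Wu09}.

\begin{theorem}\label{local}
Let $\sigma\ge4$. Let $V(0)\in H^{\sigma+1/2}$ and $Y(0),W_x(0)\in H^\sigma$ be holomorphic. Then \eqref{ww}--\eqref{coef} has a unique solution on a maximal interval $[0,T^*)$, with $V\in C^l_tH^{\sigma+1/2-l}$ and $Y,W_x\in C^l_tH^{\sigma-l}$ for $l=0,1$. If $T^*<\infty$, then $\|Z_x\|_{L^\infty}+\|D_tV\|_3+\|V\|_{7/2}$ is unbounded on $[0,T^*)$. Moreover, a solution of \eqref{lag} with a chord-arc interface and $(z_\alpha-1,z_t,z_{tt})\in C_t(H^{\sigma-1/2}\times H^{\sigma+1/2}\times H^\sigma)$ is determined by its initial data.
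\end{theorem}

We can now prove the main theorem of \cite{TW}. The functions $v$ and $w$ are denoted there by $D_t\zeta$ and $D_t^2\zeta$, and $u$ by $\ep\zeta^{(1)}$.

\begin{theorem}\label{main}
Let $s\ge6$, $k>0$, $\mathscr T>0$ and $B_0\in H^{s+7}$. Let $B$ solve \eqref{nls} with $B(0)=B_0$, and define $u$ by \eqref{packet}. Consider data $(\xi_0,v_0,w_0)\in\mathscr A^s$ with
\begin{equation}\label{data}
\bigl\|\bigl(|D|^{1/2}(\xi_0-u(0)),\ v_0-u_t(0),\ w_0-u_{tt}(0)\bigr)\bigr\|_{H^{s+1/2}\times H^{s+1}\times H^{s+1/2}}\le M_0\ep^{3/2}.
\end{equation}
\begin{enumerate}
\item There are $M_0$ and $\ep_0>0$, depending only on $s$, $k$ and $\|B_0\|_{H^{s+7}}$, such that these data exist for all $0<\ep<\ep_0$.
\item For every $M_0$ there are $\ep_0>0$ and $C$, depending only on $s$, $k$, $\|B_0\|_{H^{s+7}}$, $\mathscr T$ and $M_0$, with the following property. For $0<\ep<\ep_0$ and all such data, \eqref{lag} has a unique solution with $(z-\alpha,z_t,z_{tt})|_{t=0}=(\xi_0,v_0,w_0)$ and
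\[
\bigl(|D|^{1/2}(z-\alpha),z_t,z_{tt}\bigr)\in C\bigl([0,\mathscr T\ep^{-2}];H^{s+1/2}\times H^{s+1}\times H^{s+1/2}\bigr).
\]
In the variables \eqref{kappa} it satisfies, for $0\le t\le\mathscr T\ep^{-2}$,
\begin{equation}\label{error}
\|(\zeta_\alpha-1,v,w)-(u_\alpha,u_t,u_{tt})\|_{H^s\times H^s\times H^s}\le C\ep^{3/2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
As before we may take $k=1$. When $n=s+1$, the left side of \eqref{data} is comparable to $\Delta$ at $t=0$.

(1) Take $n=s+1$ and $t=0$, so that $\mathscr T$ plays no role. Consider the state $W=\Pi g$, $V=iW$. Then $W=g+O_{n+1}(\ep^{3/2})$ and $Y=iW+O_{n-1/2}(\ep^{3/2})$. By Lemmas \ref{pack} and \ref{prod},
\[
U-g=2\Re W\int_0^1g_\alpha(x+2\tau\Re W)\,d\tau=O_n(\ep^{3/2}).
\]
Hence $\delta\lesssim\ep^{3/2}$ and \eqref{apriori} holds. By Lemmas \ref{corr} and \ref{dict}, the triple of this state lies in $\mathscr A^s$ and satisfies \eqref{data}.

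(2) Choose $n\in[s+\frac12,s+1]$ with $2n$ an integer. In this part constants may also depend on $M_0$. By Lemma \ref{corr} the data are the triple of a state. By Lemma \ref{dict} this state satisfies $\delta(0)\lesssim\ep^{3/2}$ and $\|W_x(0)\|_{n-1}\lesssim\ep^{1/2}$. Let $(W,V)$ be the maximal solution given by Theorem \ref{local} with $\sigma=s+\frac12$.

The two quantities in \eqref{apriori} are continuous in $t$, and both inequalities are strict at $t=0$. On any interval $[0,T_0]$ where they hold, Proposition \ref{bound} and Lemma \ref{dict} improve them to
\begin{equation}\label{final}
\delta\lesssim\ep^{3/2},\qquad\|W_x\|_{n-1/2}\lesssim\ep^{1/2},
\end{equation}
with constants independent of $T_0$. So for small $\ep$, \eqref{final} holds for all $t<T^*$ with $t\le\mathscr T\ep^{-2}$. It bounds the quantity in the continuation criterion, and therefore $T^*>\mathscr T\ep^{-2}$.

Let $\phi_t$ be the flow of $b\in C_tH^{s+1}$. Then $\phi_t$ is a diffeomorphism with $\phi_t-\mathrm{id}\in C_tH^{s+1}$ \cite{BV}, and composition with $\phi_t$ preserves $C_tH^{s+1}$ and $C_tH^{s+1/2}$ \cite{IKT}. Put $h=\phi_t\circ\chi(0)^{-1}$ and $z=Z\circ h$. By \eqref{ww},
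\[
z_t=\bar V\circ h,\qquad z_{tt}+i=i(\cA Z_x)\circ h=i\,\frac{\cA\circ h}{h_\alpha}\,z_\alpha .
\]
Since $|Z_x-1|\le\frac14$, the map $Z$ is conformal and bi-Lipschitz. Thus the interface is chord-arc, $\bar z_t$ is a holomorphic trace, and $z$ solves \eqref{lag}. It has the given data by \eqref{triple}. By Lemma \ref{comp}, $z_t\in C_tH^{s+1}$ and $z_{tt}\in C_tH^{s+1/2}$. Integrating $z_t$ in time gives $|D|^{1/2}(z-\alpha)\in C_tH^{s+1/2}$. Uniqueness is part of Theorem \ref{local}.

Finally, $\kappa=2\Re z-h=\chi\circ h$ satisfies $\kappa(\alpha,0)=\alpha$ and $\kappa_t=\beta\circ h\in L^2$. So it is the coordinate of \eqref{kappa}, and $(\xi,v,w)$ is the triple of $(W,V)$ at every time. Since $n-\frac12\ge s$, the estimate \eqref{error} follows from \eqref{final} and Lemma \ref{dict}.
\end{proof}

When $2s$ is an integer we may take $n=s+1$. The proof then bounds the error at all times $t\le\mathscr T\ep^{-2}$ in the norm of \eqref{data}, which is slightly more than \eqref{error}.

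\appendix

\section{List of Symbols}

\begin{center}
\begin{tabular}{ll}
$u$, $g=-\bar u$ & the wave packet \eqref{packet} and its negated conjugate\\
$\kappa$; $\zeta,\xi,v,w$ & Wu's coordinate and the unknowns in it, \eqref{kappa}\\
$Z,W,V,\rho,Y$ & the unknowns in the Riemann mapping variable, \eqref{ww}\\
$F,b,a,\cA$ & the coefficients of the equations, \eqref{coef} and below\\
$\chi$, $\beta$ & the map $x+2\Re W$ and its material derivative, \eqref{chi}\\
$\cD$, $\cL$ & the projected derivatives $PD_t$ and $P\cA\partial$\\
$N$; $q$, $e$ & the cubic term \eqref{sys}; the coefficients of $[\cD,\cL]$, \eqref{comm}\\
$U$, $\Psi$ & $g\circ\chi$ and its part near frequency $-1$\\
$\delta$, $\Delta$; $\mu$ & the size of the error in the two coordinates; $\delta+\ep^{3/2}$\\
$\|\cdot\|_\sigma$, $|\cdot|_\sigma$ & the $H^\sigma$ norm and the weaker norm of \S3
\end{tabular}
\end{center}

\section{Products and Compositions in Sobolev Space}

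\begin{lemma}\label{prod}
Let $0\le\sigma\le\sigma_1$ and $\sigma_1+\sigma_2\ge\sigma+1$. Let $Q(f_1,f_2)$ denote $P(f_1\Pb f_2)$ or $\Pb(f_1Pf_2)$; if also $\sigma\le\sigma_2$, it may denote $f_1f_2$. Then
\[
\|Q(f_1,f_2)\|_\sigma\lesssim\min\bigl(|f_1|_{\sigma_1}\|f_2\|_{\sigma_2},\ \|f_1\|_{\sigma_1}|f_2|_{\sigma_2}\bigr),\qquad
|Q(f_1,f_2)|_\sigma\lesssim|f_1|_{\sigma_1}|f_2|_{\sigma_2}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\eta_1+\eta_2$ be the output frequency. The two largest of $\langle\eta\rangle,\langle\eta_1\rangle,\langle\eta_2\rangle$ are comparable. For the first two forms, $|\eta_1|=|\eta|+|\eta_2|$ is the largest frequency. So in every case the hypotheses give
\[
\langle\eta\rangle^\sigma\lesssim\frac{\langle\eta_1\rangle^{\sigma_1}\langle\eta_2\rangle^{\sigma_2}}{\min(\langle\eta\rangle,\langle\eta_1\rangle,\langle\eta_2\rangle)} .
\]
Split the weighted Fourier transforms of $f_1$ and $f_2$ into their $L^1$ and $L^2$ parts. If one of two parts is in $L^1$, discard the denominator and use $L^1*L^2\subset L^2$ or $L^1*L^1\subset L^1$. If both are in $L^2$, pair the output with an $L^2$ function. By the Cauchy--Schwarz inequality, the denominator puts one of the three functions in $L^1$, and we conclude in the same way.
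\end{proof}

In particular $|\cdot|_\sigma$ is an algebra norm up to a constant when $\sigma\ge1$. The quotients by $1+Y$, $1+a$ and $\chi_x$ in the text are therefore estimated by geometric series.

\begin{lemma}\label{comp}
Let $n\ge2$, and let $\chi:\mathbb R\to\mathbb R$ satisfy $\|\chi'-1\|_{L^\infty}\le\frac12$ and $\|\chi'-1\|_{n-1}\le K$. Then composition with $\chi$ or $\chi^{-1}$ is bounded on $\Hd$ and on $H^\sigma$ for $0\le\sigma\le n$, and $\|(\chi^{-1})'-1\|_{n-1}\lesssim\|\chi'-1\|_{n-1}$. The constants depend only on $n$ and $K$.
\end{lemma}

\begin{proof}
For $L^2$, change variables. For $\Hd$ and for $0<\sigma<1$, change variables in the seminorm $\iint|f(x)-f(y)|^2|x-y|^{-1-2\sigma}dx\,dy$. To pass from $\sigma-1$ to $\sigma$, use
\[
(f\circ\chi)'=\chi'\,f'\circ\chi,\qquad(f\circ\chi^{-1})'=(f'/\chi')\circ\chi^{-1},
\]
together with Lemma \ref{prod} and the standard bound $\|1/\chi'-1\|_{n-1}\lesssim\|\chi'-1\|_{n-1}$. The last claim follows from $(\chi^{-1})'-1=(1/\chi'-1)\circ\chi^{-1}$.
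\end{proof}

\end{document}
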